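\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{claim}{Claim}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}\newcommand{\CC}{\mathbb C}\newcommand{\TT}{\mathbb T}
\newcommand{\UWISS}{\textup{\textsf{UWISS}}}\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Add}{Add}\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\dom}{dom}

\title{The Exact Range of Universal Weak Indestructibility}
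\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holland proved that a proper class of cardinals that are strong reflecting strongs is equiconsistent with a proper class of strong cardinals together with weak indestructibility of all small degrees of strength. We extend this equiconsistency to the optimal range of degrees and to a larger class of posets. The range for $\kappa$ ends exactly at $\gamma+2$, where $\gamma>\kappa$ is the least cardinal that can be made $\gamma+2$-strong by ${<}\gamma$-strategically closed, ${\le}\gamma$-distributive forcing. We show that this $\gamma$ must lie strictly below the next cardinal $\delta$ that is actually $\delta+2$-strong, which answers a question of Holland in the negative. Given also a proper class of strongly compact cardinals, we obtain indestructibility in the same range under all forcing that adds no subset of $\kappa$.
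\end{abstract}

\tableofcontents

\section{Introduction}

A large cardinal property is indestructible when it survives every forcing from some large class. One can ask this of a single cardinal, or ask it universally, of every cardinal and every degree of the property that the cardinal has. The universal request is harder to meet, since forcing at one cardinal tends to make the cardinals above it destructible. This paper determines how far it can be met for degrees of strength when there are many strong cardinals.

Call a poset \emph{$\kappa$-appropriate} if it is ${<}\kappa$-strategically closed and ${\le}\kappa$-distributive. A property of $\kappa$ is \emph{weakly indestructible} if all such posets preserve it. Among the results that followed Laver's preparation \cite{Laver}, these are the closest to ours.
\begin{itemize}
\item Gitik and Shelah \cite{GS} make one strong cardinal $\kappa$ indestructible under Prikry-type posets with a ${\le}\kappa$-closed direct extension order. Hamkins \cite{Lottery} treats strategically closed posets with the lottery preparation.
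\item Apter and Hamkins \cite{AH} introduce universal indestructibility and show that it leaves little room for large cardinals above one another.
\item Apter and Sargsyan \cite{AS} show that a strong cardinal, with all degrees of strength of all cardinals weakly indestructible, is equiconsistent with a hyperstrong cardinal.
\item Holland \cite{Holland} allows a proper class of strong cardinals by protecting only small degrees of strength.
\end{itemize}
As in \cite{Holland}, \UWISS{} is the statement that the $\kappa+2$-strength of every $\kappa+2$-strong cardinal $\kappa$ is weakly indestructible, and $\kappa^{+\sharp\sharp}$ is the least $\delta>\kappa$ that is $\delta+2$-strong.

\begin{theorem}[Holland]\label{holland}
The following are equiconsistent over \ZFC.
\begin{enumerate}
\item The cardinals that are strong reflecting strongs (srs) form a proper class.
\item The strong cardinals form a proper class and \UWISS{} holds.
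\item The strong cardinals form a proper class, and every degree of strength of every $\kappa$ that lies below the least measurable limit of measurables above $\kappa$ is weakly indestructible.
\end{enumerate}
\end{theorem}

Holland's proof reaches past (3), to a bound computed in an intermediate model of his iteration. His first question asks whether one can protect all degrees below $\kappa^{+\sharp\sharp}$ when there are several strong cardinals. The correct bound turns out to be a different one.

\begin{definition}
A cardinal $\gamma$ is \emph{latent} if some $\gamma$-appropriate poset, possibly trivial, forces that $\gamma$ is $\gamma+2$-strong. Write $\kappa^{+\flat}$ for the least latent cardinal above $\kappa$, and $\infty$ if there is none.
\end{definition}

Such a poset does not change $V_\gamma$. So a latent $\gamma$ has below it every kind of large cardinal that a $\gamma+2$-strong cardinal must have, and $\kappa^{+\flat}$ exceeds the bound in Theorem~\ref{holland}(3).

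\begin{theorem}[Main Theorem]\label{main}
The following are equiconsistent over \ZFC.
\begin{enumerate}
\item The srs cardinals form a proper class.
\item The strong cardinals form a proper class, and whenever $\kappa$ is $\rho$-strong, this is weakly indestructible if and only if $\rho\le\kappa^{+\flat}+2$.
\item The strong cardinals form a proper class, and whenever $\kappa$ is $\rho$-strong with $\rho\le\kappa^{+\flat}+2$, this is preserved by every poset that adds no subset of $\kappa$ and is either ${<}\kappa$-strategically closed or of Prikry type with a ${<}\kappa$-closed direct extension order.
\end{enumerate}
\end{theorem}

No stronger hypothesis can extend the range, and the answer to Holland's question is no.

\begin{theorem}\label{limit}
Assume \UWISS{} and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\kappa^{+\flat}<\infty$, then some $\kappa$-appropriate poset forces that $\kappa$ is not $\kappa^{+\flat}+3$-strong.
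\item If $\kappa^{+\sharp\sharp}$ exists, then $\kappa^{+\flat}<\kappa^{+\sharp\sharp}$.
\end{enumerate}
Hence if there are two strong cardinals, the smaller one, $\kappa$, has a degree of strength below $\kappa^{+\sharp\sharp}$ that is not weakly indestructible.
\end{theorem}

The class of posets can be enlarged further. From a stronger hypothesis we remove every closure requirement.

\begin{theorem}\label{noclosure}
Suppose the srs cardinals and the strongly compact cardinals both form proper classes. Then some class forcing extension has a proper class of strong cardinals and satisfies the following. Whenever $\kappa$ is $\rho$-strong with $\rho\le\kappa^{+\flat}+2$, this is preserved by every poset that adds no subset of $\kappa$.
\end{theorem}

We do not determine the consistency strength of this last conclusion. The lower bound in Theorem~\ref{main} is quoted from Theorem~\ref{holland}. Our preparation is a trial by fire in the tradition of \cite{AH,AS,Holland}, carried out with Gitik's iteration of Prikry-type posets \cite{Gitik}. Other borrowed ideas are credited where they appear.

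\subsection{Background}

A cardinal $\kappa$ is \emph{$\rho$-strong} if there is an elementary $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\rho$ and $V_\rho\subseteq M$. It is \emph{srs} if for every $\rho$ there is such a $j$ for which $V$ and $M$ have the same strong cardinals below $\rho$. A poset is \emph{${<}\kappa$-strategically closed} if for each $\nu<\kappa$, player I can ensure that the game of building a decreasing sequence lasts $\nu+1$ moves. Here I starts with the trivial condition and moves at all even stages, including limits.

We use freely that strong cardinals are $\Sigma_2$-correct, and that forcing of size less than $\gamma$ preserves the strongness and the $\gamma+2$-strength of $\gamma$. We use flat pairing, so for successor $\lambda>\kappa$ a $\kappa$-sequence from $V_\lambda$ is coded by an element of $V_\lambda$. For such $\lambda$, a $\lambda$-strong embedding is \emph{natural} if
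\[M=\{j(f)(a): f:V_\kappa\to V,\ a\in V_\lambda\}.\]
Then $M$ is closed under $\kappa$-sequences. Collapsing this hull turns any $\lambda$-strong embedding into a natural one, and the factor map fixes $V_\lambda$ pointwise.

\begin{lemma}\label{witness}
Let $\rho>\kappa$. Then $\kappa$ is $\rho$-strong if and only if it has a \emph{$\rho$-witness}: an elementary $k:H_{\kappa^+}\to N$ with critical point $\kappa$, where $N$ is transitive, $k(\kappa)>\rho$ and $V_\rho\subseteq N$. One may require $|N|=|V_\rho|$.
\end{lemma}
\begin{proof}
Given $j$, collapse an elementary submodel of $j(H_{\kappa^+})$ of size $|V_\rho|$ that includes $j[H_{\kappa^+}]\cup V_\rho\cup\{\rho\}$.

Given $k$, note that $\kappa$ is measurable, and take the ultrapower of $V$ by the derived extender. It is formed from pairs $(a,f)$ with $a\in k(V_\kappa)$ and $f:V_\kappa\to V$. Suppose the pairs $(a_n,f_n)$ were descending. Composing with the rank function and then collapsing the union of the ranges, we may assume that each $f_n$ maps into an ordinal below $\kappa^+$. Then the ordinals $k(f_n)(a_n)$ descend, which is absurd. So the ultrapower is well founded, and $[a,f]\mapsto k(f)(a)$ identifies its image of $V_\kappa$ with $k(V_\kappa)$.
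\end{proof}

Thus $\rho$-strength depends only on $V_{\rho+1}$, and it passes to outer models with the same $V_\rho$. In particular, for inaccessible $\iota$, the model $V_\iota$ correctly computes the effect of its posets on degrees of strength below $\iota$.

\begin{lemma}\label{overlap}
If $\kappa<\gamma$, $\kappa$ is $\rho$-strong for all $\rho<\gamma$, and $\gamma$ is $\gamma+2$-strong, then $\kappa$ is $\gamma+2$-strong.
\end{lemma}
\begin{proof}
Let $i:V\to N$ witness the $\gamma+2$-strength of $\gamma$. By elementarity $\kappa$ is $\gamma+2$-strong in $N$, and $N$ and $V$ have the same $V_{\gamma+2}$.
\end{proof}

We need the following part of the Gap Forcing Theorem \cite{Gap}.

\begin{theorem}[Hamkins]\label{gap}
Let $G$ be generic for $\PP*\dot\QQ$, where $\PP$ is nontrivial, $|\PP|<\tau$, and $\dot\QQ$ is forced to be ${\le}\tau$-strategically closed. In $V[G]$ let $j:V[G]\to N[j(G)]$ be elementary with critical point above $\tau$, and let $N[j(G)]$ be closed under $\tau$-sequences. Then $N=V\cap N[j(G)]$.
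\end{theorem}

\begin{definition}
A \emph{$\kappa$-Prikry poset} is a nonempty preorder $(\QQ,\le)$ with a ${<}\kappa$-closed preorder ${\le^*}\subseteq{\le}$, such that for every sentence of the forcing language, each condition has a $\le^*$-extension deciding it.
\end{definition}

No greatest element is required. These posets add no bounded subsets of $\kappa$. They include the ${<}\kappa$-closed posets, with ${\le^*}={\le}$, and Prikry forcing at $\kappa$. They are closed under restriction below a condition, disjoint unions (lottery sums), and two-step iterations with the coordinatewise $\le^*$.

\subsection{Limiting results}

The first half of Theorem~\ref{limit} is the superdestructibility argument of \cite{Super,AH,Holland}, applied after reviving a latent cardinal.

\begin{proof}[Proof of Theorem~\ref{limit}(1)]
Let $\gamma=\kappa^{+\flat}$ be latent by way of $\QQ$. The poset $\QQ*\Add(\kappa^+,1)$ is $\kappa$-appropriate. Let $W=V[g][c]$ be an extension by it, so that $\gamma$ is $\gamma+2$-strong in $W$. Let $d\subseteq\gamma^+$ be $\Add(\gamma^+,1)$-generic over $W$.

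First, $\gamma$ is not $\gamma+2$-strong in $W[d]$. Otherwise take a natural embedding $i:V[g][c][d]\to N[c][i(d)]$ witnessing this. Theorem~\ref{gap} gives $N\subseteq V[g]$. The set $d$ is coded in $V_{\gamma+2}$ of $W[d]$, so $d\in N[c][i(d)]$. As $i(d)$ adds no subset of $\gamma^+$ to $N[c]$, we get $d\in N[c]\subseteq W$, which is absurd.

Now suppose $j:W\to M$ witnesses that $\kappa$ is $\gamma+3$-strong. By \UWISS, the model $V_\kappa^W=V_\kappa$ satisfies that each $\delta+2$-strong $\delta$ remains so after forcing with $\Add(\delta^+,1)$. Hence so does $V^M_{j(\kappa)}$. By Lemma~\ref{witness}, $\gamma$ is $\gamma+2$-strong in $M$, and therefore in $M[d]$. The poset $\Add(\gamma^+,1)$ has size $2^\gamma$, so nice names show that $M[d]$ and $W[d]$ have the same $V_{\gamma+2}$. Thus $\gamma$ is $\gamma+2$-strong in $W[d]$, a contradiction.
\end{proof}

\section{Latent Cardinals below an Indestructible One}

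We now show that resurrection of strength is a consequence of indestructibility, whatever preparation was used. Applied to $\delta=\kappa^{+\sharp\sharp}$, the next theorem gives Theorem~\ref{limit}(2).

\begin{theorem}\label{latent}
Suppose $\delta$ is $\delta+2$-strong in every extension by ${\le}\delta$-closed forcing. Then $\delta$ is a limit of latent cardinals.
\end{theorem}

The plan is to take a closed poset and a name for a $\delta+2$-witness in its extension, and then to find a \emph{factor} of that poset which codes the name into the power set of $\delta^+$. After forcing with the factor, the target of any $\delta+2$-strong embedding can decode the name and finish the forcing. The coding is a variant of L\"ucke's \cite{Lucke}. Reviving a large cardinal by completing a factor to a closed poset goes back to Kunen \cite{Kunen}.

\begin{proof}
We show that $V_\delta$ has a proper class of latent cardinals. Forcing with $\Add(\delta^+,1)$ changes neither $V_\delta$ nor the hypothesis, so assume $2^\delta=\delta^+$. Put $\mu=\delta^+$, $B={}^\mu2$ and $\theta=2^\mu$.

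Say that a function $F$ \emph{guesses} a pair $(x,y)$ at $\beta\in\dom F$ if $F(\beta)=(x\res\beta,y\res\beta)$. For $A\subseteq B$, let $\CC_A$ consist of the triples $(\alpha,F,f)$ such that
\begin{itemize}
\item $\delta\le\alpha<\mu$;
\item $\dom F$ is a set of ordinals in $(\delta,\alpha]$ of cofinality $\delta$, and $F(\beta)\in{}^\beta2\times{}^\beta2$;
\item $f$ maps a subset of $A$ of size at most $\delta$ into ${}^\alpha2$;
\item for $x\in\dom f$, the function $F$ guesses $(x,f(x))$ nowhere.
\end{itemize}
Put $(\alpha',F',f')\le(\alpha,F,f)$ if $\alpha'\ge\alpha$, $F'\res(\alpha+1)=F$, and $f'(x)\supseteq f(x)$ for all $x\in\dom f$.

Taking unions, and leaving $F$ undefined at a new supremum, shows that $\CC_A$ is ${\le}\delta$-closed. Two conditions with the same $\alpha$ and $F$, whose last coordinates agree on their common domain, are compatible. Since $\mu^\delta=\mu$, the $\Delta$-system lemma shows that $\CC_A$ is $\mu^+$-cc. Also $|\CC_A|\le\theta$.

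The height $\alpha$ of a condition can be raised by padding with zeros. We also have the following extension property.
\begin{quote}
$(*)$ Let $(\alpha,F,f)$ be a condition, $x\in B$ and $\alpha_0+\delta\le\alpha$. Every $u\in{}^{\alpha_0}2$ extends to some $y\in{}^\alpha2$ such that $F$ guesses $(x,y)$ at no $\beta>\alpha_0$.
\end{quote}
Indeed, every $\beta>\alpha_0$ in $\dom F$ is at least $\alpha_0+\delta$. Since $|F|<2^\delta$, we can choose $y$ on $[\alpha_0,\alpha_0+\delta)$ to differ from the second coordinate of each such $F(\beta)$.

By $(*)$ with $\alpha_0=0$, any $x\in A$ can be added to $\dom f$. So a generic $G\subseteq\CC_A$ yields, by taking unions, a function $F^*$ and elements $y_x\in{}^\mu2$ for $x\in A$. It consists of exactly the conditions with $F=F^*\res(\alpha+1)$ and $f(x)=y_x\res\alpha$ for all $x\in\dom f$.

\begin{claim}\label{decode}
In $V[G]$, the pairs in ${}^\mu2\times{}^\mu2$ that $F^*$ guesses nowhere are exactly the pairs $(x,y_x)$ with $x\in A$.
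\end{claim}
\begin{proof}
The pairs $(x,y_x)$ are never guessed. Suppose $p_0$ forces that $(\dot x,\dot y)$ is none of them. Using closure, build a decreasing sequence of conditions $p_i=(\alpha_i,F_i,f_i)$, $i<\delta$, with strictly increasing heights. Arrange that $p_{i+1}$ decides $(\dot x\res\alpha_i,\dot y\res\alpha_i)$, and that for each $x\in\dom f_i$ it forces $(\dot x,\dot y)$ and $(x,y_x)$ to differ below $\alpha_{i+1}$.

Let $(\alpha,F,f)$ be the union of the sequence, and let $s$ be the value it forces for $(\dot x\res\alpha,\dot y\res\alpha)$. Then $\alpha$ has cofinality $\delta$, and $s\ne(x\res\alpha,f(x))$ for all $x\in\dom f$. So $(\alpha,F\cup\{(\alpha,s)\},f)$ is a condition below every $p_i$. It forces that $(\dot x,\dot y)$ is guessed at $\alpha$.
\end{proof}

In $V[G]$, let $\RR$ consist of the pairs $(\alpha,h)$ where $\delta\le\alpha<\mu$, $h$ maps at most $\delta$ elements of $B\setminus A$ into ${}^\alpha2$, and $F^*$ guesses no $(x,h(x))$ at any $\beta\le\alpha$. Order it by extension. Here $B$ still denotes the ground model set.

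\begin{claim}\label{factor}
$\CC_B$ is isomorphic to a dense subset of $\CC_A*\dot\RR$, and $\RR$ is ${<}\delta$-closed and ${\le}\delta$-distributive in $V[G]$.
\end{claim}
\begin{proof}
Send $(\alpha,F,f)$ to the pair formed by $(\alpha,F,f\res A)$ and the check name of $(\alpha,f\res(B\setminus A))$. For density, take $(p,\dot r)$. Extend $p$ so that it decides $\dot r=(\alpha_0,h)$ and has height $\alpha\ge\alpha_0+\delta$. Then lengthen each $h(x)$ to $\alpha$ by $(*)$.

The poset $\RR$ is ${<}\delta$-closed because $F^*$ is defined only at ordinals of cofinality $\delta$. If $\dot D_i$, $i<\delta$, name dense open subsets of $\dot\RR$, then the sets $\{(p,\dot r):p\Vdash\dot r\in\dot D_i\}$ are dense and open. Their intersection is dense since $\CC_B$ is ${\le}\delta$-closed. This gives distributivity.
\end{proof}

Now we choose $A$. In any extension by $\CC_B$, the cardinal $\delta$ is $\delta+2$-strong, and counting nice names gives $|V_{\delta+2}|=\theta$. By Lemma~\ref{witness} there is a nice $\CC_B$-name $\dot e$ for a subset of $\theta$ that codes a $\delta+2$-witness. Let $X$ be a transitive set of size $\theta$ containing $B$, $\CC_B$ and $\dot e$. Fix a bijection $\pi:B\to X$ and put
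\[A=\{x\oplus x':\pi(x)\in\pi(x')\},\]
where $\oplus$ interleaves two sequences. Any transitive model of \ZFC{} containing $A$ recovers $X$ by a Mostowski collapse.

Let $G\subseteq\CC_A$ be generic. By hypothesis there is a $\delta+2$-strong embedding $j:V[G]\to M$ with critical point $\delta$. The model $M$ contains every subset of $\mu$ in $V[G]$, and so it contains $F^*$. By Claim~\ref{decode} it contains $\langle y_x:x\in A\rangle$. Hence it contains $A$, $X$ and $\RR$. The closure and distributivity of $\RR$ pass down from $V[G]$ to $M$, so $\RR$ is $\delta$-appropriate in $M$.

Let $H\subseteq\RR$ be generic over $V[G]$, and let $K\subseteq\CC_B$ be the $V$-generic filter corresponding to $G*H$. It is computed from $\CC_B$, $F^*$ and $\langle y_x:x\in B\rangle$, so $K\in M[H]$. Thus $M[H]$ contains the witness coded by $\dot e^K$. Since $M[H]\subseteq V[K]$ and these models have the same $H_{\delta^+}$, it is a $\delta+2$-witness in $M[H]$ as well.

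As $H$ was arbitrary, $\RR$ forces over $M$ that $\delta$ is $\delta+2$-strong. The rank of $\RR$ is below $j(\delta)$, so $\delta$ is latent in $V^M_{j(\delta)}$. By elementarity, $V_\delta^{V[G]}=V_\delta$ has unboundedly many latent cardinals.
\end{proof}

\section{The Forcing Direction}

At a stage $\kappa$ of the preparation we look for the least degree of strength of $\kappa$ that can be destroyed. If it comes early enough that later stages cannot interfere, we destroy it. Otherwise we place a latent cardinal below it, which takes it out of the range we have promised to protect. No form of \textsf{GCH} is assumed.

\subsection{Iterating and lifting}

We use the Easton support iteration of \cite[Section 6.3]{Gitik}, and include proofs in the form we need. Let $S$ be a class of Mahlo cardinals, called \emph{stages}. For $\xi\in S$ let $\dot\QQ_\xi$ be a $\PP_\xi$-name for a $\xi$-Prikry poset, and assume that $\PP_{\xi+1}\in V_\zeta$ whenever $\xi<\zeta$ are stages.

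A condition in $\PP_\alpha$ is a function $p$ on a subset of $S\cap\alpha$ that is bounded below every inaccessible, where $p(\xi)$ names an element of $\dot\QQ_\xi$. We use only names of least rank among equivalent ones. Put $q\le p$ if $\dom q\supseteq\dom p$, $q\res\xi\Vdash q(\xi)\le p(\xi)$ for all $\xi\in\dom p$, and $q\res\xi\Vdash q(\xi)\le^*p(\xi)$ for all but finitely many $\xi\in\dom p$. Put $q\le^*p$ if there are no exceptions.

In $V[G_\beta]$, the \emph{tail} $\RR_{[\beta,\alpha)}$ consists of the conditions with domain included in $[\beta,\alpha)$. There $u\le t$ means that $r\cup u\le r\cup t$ for some $r\in G_\beta$, and similarly for $\le^*$. Splitting conditions at $\beta$ embeds $\PP_\alpha$ densely into $\PP_\beta*\dot\RR_{[\beta,\alpha)}$.

\begin{lemma}\label{iteration}\hfill
\begin{enumerate}
\item If $\kappa$ is a stage, then $\PP_\kappa\subseteq V_\kappa$ is $\kappa$-cc.
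\item If $\kappa$ is the least stage $\ge\beta$, then $\RR_{[\beta,\alpha)}$ is $\kappa$-Prikry in $V[G_\beta]$.
\item The union $\PP$ of all the $\PP_\alpha$ preserves \ZFC.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $p_\iota\in\PP_\kappa$ for $\iota<\kappa$. By pressing down there are inaccessibles $\iota<\iota'$ with $p_\iota\res\iota=p_{\iota'}\res\iota'$ and $\dom p_\iota\subseteq\iota'$. Then $p_\iota\cup p_{\iota'}$ extends both.

The closure in (2) comes from the following claim. With $\nu=1$, it also lets us replace a name for a tail condition by an actual tail condition.

\begin{claim}\label{mix}
Suppose $\nu<\kappa$ and $r\in\PP_\beta$ forces that $\langle\dot t_i:i<\nu\rangle$ is $\le^*$-decreasing in $\dot\RR_{[\beta,\alpha)}$. Then for some $u$, $r$ forces $\check u\le^*\dot t_i$ for all $i$.
\end{claim}
\begin{proof}
Let $\dom u$ be the union of the domains of all possible values of the $\dot t_i$. There are fewer than $\kappa$ such values since $\PP_\beta=\PP_\kappa$ is $\kappa$-cc, so this domain is allowed. Let $u(\xi)$ name a $\le^*$-lower bound of those $\dot t_i(\xi)$ that are defined, if one exists, and an arbitrary condition otherwise.

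We check by induction on $\xi$ that $r$ forces $u\res\xi\le^*\dot t_i\res\xi$ for all $i$. Limit steps are immediate. If this holds at $\xi$, then a generic $G_\xi$ containing $r\cup u\res\xi$ contains every $t_i\res\xi$, where $t_i=\dot t_i^{G_\beta}$. So in $V[G_\xi]$ the defined values $t_i(\xi)$ are $\le^*$-decreasing, and $u(\xi)$ is a lower bound for them.
\end{proof}

For the Prikry property, fix $r\in\PP_\beta$, a tail condition $t$ and a sentence $\varphi$. For $\xi\in\dom t$, let $\Phi_\xi(\psi)$ be the statement about $V[G_{\xi+1}]$ that some $\le^*$-extension of $t\res(\xi,\alpha)$ in the tail forces $\psi$. Let $t^*(\xi)$ name a $\le^*$-extension of $t(\xi)$ deciding both $\Phi_\xi(\varphi)$ and $\Phi_\xi(\neg\varphi)$.

Take $q\le r\cup t^*$ forcing some $\psi\in\{\varphi,\neg\varphi\}$. Let $\zeta\in[\beta,\alpha]$ be least such that for some $u$ with domain in $[\zeta,\alpha)$,
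\[q\res\zeta\cup u\ \le^*\ q\res\zeta\cup t\res[\zeta,\alpha)\qquad\text{and}\qquad q\res\zeta\cup u\Vdash\psi.\]
The value $\alpha$ qualifies. Suppose $\zeta>\beta$. The condition $q$ fails to extend $t$ directly at only finitely many coordinates. If some interval $[\zeta_0,\zeta)$ with $\beta\le\zeta_0<\zeta$ contained none of them, then $q\res[\zeta_0,\zeta)\cup u$ would contradict minimality. So $\zeta=\xi+1$ with $\xi\in\dom t$.

Now $q\res\zeta$ forces $\Phi_\xi(\psi)$. Since $t^*(\xi)$ decides this statement, $q\res\xi\cup\{(\xi,t^*(\xi))\}$ forces it too. By Claim~\ref{mix} that condition forces a single $u'$ to be a witness. Then $\{(\xi,t^*(\xi))\}\cup u'$ shows that $\xi$ qualifies, a contradiction. So $\zeta=\beta$, and $q\res\beta\le r$ forces that a $\le^*$-extension of $t$ decides $\varphi$. This proves (2).

For (3) we check pretameness, which gives the forcing theorem and all axioms but Power Set \cite{Friedman}. Let $p$ be a condition and $\langle D_i:i<\nu\rangle$ a definable sequence of dense open classes. Build end extensions $p_i\in\PP_{\beta_i}$ of $p$, with the $\beta_i>\nu$ increasing, taking unions at limits. At step $i$ choose a maximal antichain of conditions $r\le p_i$ in $\PP_{\beta_i}$, with tails $t_r$ such that $r\cup t_r\in D_i$. Claim~\ref{mix} gives one tail $u$ with $r\cup u\le r\cup t_r$ for all these $r$. Put $p_{i+1}=p_i\cup u$. Below the condition $\bigcup_ip_i$, each $D_i$ has a predense subset. Power Set follows from (2).
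\end{proof}

In particular, each stage $\kappa$ is still inaccessible in $V[G_\kappa]$.

To bring other posets into this framework, let $\BB$ be the Boolean completion of $\QQ$. A \emph{$\kappa$-presentation} of $\QQ$ is a ${<}\kappa$-closed preorder $(R,\le^*)$ with an order preserving map $\pi:R\to\BB\setminus\{0\}$, such that $\pi$ has dense range and for all $r\in R$ and $b\in\BB$ there is $r'\le^*r$ with $\pi(r')\le b$ or $\pi(r')\le\neg b$. Defining $r\le s$ by $\pi(r)\le\pi(s)$ makes $R$ a $\kappa$-Prikry poset with the same generic extensions as $\QQ$.

\begin{lemma}\label{strategic}
If $\kappa$ is measurable, every ${<}\kappa$-strategically closed poset has a $\kappa$-presentation.
\end{lemma}
\begin{proof}
Fix a normal measure $U$ on $\kappa$, and winning strategies $\sigma_\nu$ for player I in the games of length $\nu+1$, for $\nu<\kappa$. An element of $R$ consists of a set $A\in U$, an even ordinal $\ell<\min A$, and for each $\nu\in A$ a partial play $\langle q^\nu_i:i\le\ell\rangle$ that follows $\sigma_\nu$. Its image under $\pi$ is $\bigvee_{\nu\in A}q^\nu_\ell$. A $\le^*$-extension shrinks $A$ and continues the remaining plays.

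The range is dense, since II may open every play with the same given condition. To decide $b$, let II decide it in each play that has room, let I reply, and shrink $A$ so that all the decisions agree. Given a decreasing sequence of length less than $\kappa$, let $\ell<\kappa$ be the supremum of the lengths. Intersect the sets $A$, discard the $\nu\le\ell$, and take unions of the plays. If $\ell$ was not attained, add the move of $\sigma_\nu$ at $\ell$.
\end{proof}

The next lemma uses a sequence of direct extensions in place of a generic filter, as in \cite{GS}.

\begin{lemma}\label{lift}
Let $j:V\to M$ be a natural $\lambda$-strong embedding with critical point $\kappa$, and let $\PP\subseteq V_\kappa$ be $\kappa$-cc. Suppose $j(\PP)$ factors in $M$ as $\PP*\dot\RR*\dot\TT$, with each $j(p)$ corresponding to $p$, with $\PP*\dot\RR\in j(V_\kappa)$, and with $\dot\TT$ naming a poset on a subset of $j(V_\kappa)$. Let $G*g\subseteq\PP*\dot\RR$ be generic over $V$, and put $V'=V[G][g]$ and $M'=M[G][g]$. Assume that
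\begin{enumerate}
\item $g$ adds no subset of $\kappa$ to $V[G]$, and $2^\kappa=\kappa^+$ in $V'$;
\item $V_\lambda^{V'}\subseteq M'$;
\item in $M'$, the poset $\TT$ is $\nu$-Prikry for an inaccessible $\nu>\lambda$.
\end{enumerate}
Then $\kappa$ is $\lambda$-strong in $V'$.
\end{lemma}
\begin{proof}
Work in $V'$. First, every $\kappa$-sequence from $j(V_\kappa)$ lies in $M'$. Write it as $\langle j(f_i)(a_i):i<\kappa\rangle$, with $f_i:V_\kappa\to V_\kappa$ and $a_i\in V_\lambda$ taken from $V$. By (2), $\langle a_i:i<\kappa\rangle\in M'$. By (1), $\langle f_i:i<\kappa\rangle\in V[G]$. The chain condition makes $M[G]$ closed under $\kappa$-sequences in $V[G]$, so $\langle j(f_i):i<\kappa\rangle\in M[G]$.

Each subset of $\TT$ in $M'$ has a name of the form $j(f)(a)$, with $f:V_\kappa\to V_{\kappa+1}$ in $V$ and $a\in V_\lambda$. For fixed $f$, let $D_f$ be the intersection of those sets $j(f)(a)^{G*g}$ that are dense and open for $\le^*$. This is computed in $M'$, and by (3) it is $\le^*$-dense. By (1) there are at most $\kappa^+$ functions $f$. So we can build a $\le^*$-decreasing sequence $\langle t_i:i<\kappa^+\rangle$ meeting every $D_f$, using the first paragraph at limits. It meets every $\le^*$-dense open set in $M'$. In particular, every sentence of the forcing language of $\TT$ over $M'$ is decided by some $t_i$.

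Let $N$ consist of the $\TT$-names in $M'$ for elements of the extension's $H_{j(\kappa)^+}$, where $\sigma=\tau$ or $\sigma\in\tau$ is declared true if some $t_i$ forces it. By induction on formulas and the maximum principle, $N$ satisfies a formula exactly when some $t_i$ forces it to hold in $H_{j(\kappa)^+}$. Countably many statements that are forced along the sequence are forced by a single $t_i$. So $N$ is well founded, and we identify it with its transitive collapse.

If $x\in V_\nu^{M'}$ and $\tau$ is a name, then the conditions deciding $\tau=\check y$ for all $y\in x$ form a $\le^*$-dense open set. By induction on rank it follows that $[\check x]=x$ for all such $x$. Hence $V_\lambda^{V'}\subseteq N$ and $[\check\lambda]=\lambda$.

For a $\PP$-name $\dot x$ for an element of $H_{\kappa^+}$, let $k(\dot x^G)$ be the class of the $\TT$-name obtained from $j(\dot x)$ and $G*g$. Since $j(p)$ corresponds to $p$ for $p\in G$, the map $k$ is well defined and elementary. Its domain is $H_{\kappa^+}^{V[G]}=H_{\kappa^+}^{V'}$. It fixes the ordinals below $\kappa$, and $k(\kappa)>\lambda$. So $k$ is a $\lambda$-witness in $V'$.
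\end{proof}

A first application makes a given cardinal latent while removing its actual strength.

\begin{lemma}\label{sleep}
Let $\gamma$ be $\gamma+2$-strong and $\kappa<\gamma$. Some ${\le}\kappa$-closed poset forces that $\gamma$ is not $\gamma+2$-strong, but becomes so after forcing with $\Add(\gamma^+,1)$.
\end{lemma}
\begin{proof}
Let $\PP$ be the Easton iteration of $\Add(\xi^+,1)$ at the Mahlo cardinals $\xi\in(\kappa,\gamma)$. Let $G*d$ be generic for $\PP*\Add(\gamma^+,1)$, and let $j:V\to M$ be a natural $\gamma+2$-strong embedding. By nice names, $V[G]$ and $M[G]$ have the same $V_{\gamma+2}$, and so do $V[G][d]$ and $M[G][d]$. The iteration $j(\PP)$ uses $\Add(\gamma^+,1)$ at $\gamma$, and its remainder is closed up to the next Mahlo cardinal of $M$. By Lemma~\ref{lift}, $\gamma$ is $\gamma+2$-strong in $V[G][d]$.

Suppose $V[G]$ had a natural $\gamma+2$-strong embedding $i:V[G]\to N[i(G)]$ with critical point $\gamma$. Theorem~\ref{gap} applies, with the gap after the first stage, and gives $V_{\gamma+2}\subseteq N\subseteq V$. So $N[G]$ and $V[G]$ have the same $V_{\gamma+2}$. They therefore have the same poset $\Add(\gamma^+,1)$ and the same dense subsets of it. Then stage $\gamma$ of $i(G)$ is a filter in $V[G]$ that is generic over $V[G]$ for this poset, which is absurd.
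\end{proof}

\subsection{Forcing the full range}

\begin{definition}
Let $\kappa$ be inaccessible. A \emph{test} for $\kappa$ is a $\kappa$-Prikry poset that adds no subset of $\kappa$ and forces $2^\kappa=\kappa^+$. Let $\rho_\kappa$ be the least $\rho>\kappa$ such that some test forces that $\kappa$ is not $\rho$-strong, and $\infty$ if there is none.

A test \emph{settles $\kappa$ at} $\theta>\kappa$ if it forces that no $\gamma\in(\kappa,\theta]$ is $\gamma+2$-strong, and either
\begin{enumerate}
\item[(a)] $\theta=\rho_\kappa$, and it forces that $\kappa$ is not $\theta$-strong; or
\item[(b)] $\theta+2<\rho_\kappa$, and it forces that $\theta$ is $\theta+2$-strong after forcing with $\Add(\theta^+,1)$.
\end{enumerate}
\end{definition}

Tests can be restricted below conditions, so every test forces that $\kappa$ is $\rho$-strong when $\kappa<\rho<\rho_\kappa$. For a given $\theta$ only one of (a) and (b) can apply. Hence a disjoint union of tests settling $\kappa$ at $\theta$ does so too.

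\begin{lemma}\label{settle}
If $\kappa$ is inaccessible and $\kappa^{+\sharp\sharp}$ exists, then some test settles $\kappa$.
\end{lemma}
\begin{proof}
Let $\gamma>\kappa$ be least such that some test forces $\gamma$ to be $\gamma+2$-strong. It exists because $\Add(\kappa^+,1)$ is a test. No $\gamma'\in(\kappa,\gamma)$ is $\gamma'+2$-strong in any extension by a test.

If $\gamma+2<\rho_\kappa$, follow a test that makes $\gamma$ be $\gamma+2$-strong by the poset of Lemma~\ref{sleep}. The result is a test, and it settles $\kappa$ at $\gamma$ by (b).

If $\rho_\kappa\le\gamma+2$, take a test forcing that $\kappa$ is not $\rho_\kappa$-strong. It settles $\kappa$ at $\rho_\kappa$ by (a), unless $\gamma\le\rho_\kappa$ and $\gamma$ is $\gamma+2$-strong in some extension by it. But in that extension $\kappa$ would be $\rho$-strong for all $\rho<\gamma$ without being $\gamma+2$-strong, contrary to Lemma~\ref{overlap}.
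\end{proof}

From now on $V$ has a proper class of srs cardinals. The preparation has two versions. For Theorem~\ref{main} every cardinal is called \emph{eligible}. For Theorem~\ref{noclosure} only the strongly compact cardinals of $V$ are eligible.

\begin{definition}[The Preparation]\label{prep}
We define stages $\kappa$, canonical names $\dot\QQ_\kappa$ and ordinals $\eta_\kappa$ by recursion. A cardinal $\kappa$ is a stage if it is Mahlo and $\eta_\xi<\kappa$ for all stages $\xi<\kappa$.
\begin{enumerate}
\item If the stage $\kappa$ is not eligible, put $\eta_\kappa=\kappa$. In $V[G_\kappa]$, let $\QQ_\kappa$ be the disjoint union of the Prikry forcings for all normal measures on $\kappa$, or the trivial poset if there are none.
\item If $\kappa$ is eligible, work first in $V[G_\kappa]$. Let $\theta_\kappa$ be least such that some test settles $\kappa$ at $\theta_\kappa$, and let $\BB_\kappa$ be the disjoint union of all tests of least rank that do so. In $V$, let $\eta_\kappa$ be the least inaccessible that $\PP_\kappa$ forces to exceed $\theta_\kappa$ and the rank of $\BB_\kappa$. Put
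\[\QQ_\kappa=\BB_\kappa*\Col\bigl(|V_{\theta_\kappa+\omega}|^+,\eta_\kappa\bigr),\]
with the collapse computed after forcing with $\BB_\kappa$.
\end{enumerate}
\end{definition}

The rank of $\PP_{\kappa+1}$ is below the least inaccessible above $\eta_\kappa$, and so below the next stage $\kappa'$. Thus Lemma~\ref{iteration} applies. Let $W=V[G]$ be the extension by the whole iteration. For each stage $\kappa$,
\begin{equation}\label{agree}
W\text{ and }V[G_{\kappa+1}]\text{ have the same }V_{\kappa'}.
\end{equation}
Below, $\rho_\kappa$ is always computed in $V[G_\kappa]$.

\begin{lemma}\label{below}
Suppose that in $W$ the cardinal $\kappa$ is $\rho$-strong and $\kappa+2\le\rho\le\kappa^{+\flat}+2$. Then $\kappa$ is an eligible stage and $\rho<\rho_\kappa$.
\end{lemma}
\begin{proof}
Let $\xi$ be an eligible stage. Neither the collapse nor the later stages change $V_{\theta_\xi+\omega}$. So the statements that $\BB_\xi$ forces in settling $\xi$ remain true in $W$. In particular no $\gamma\in(\xi,\theta_\xi]$ is $\gamma+2$-strong there. The collapse leaves no inaccessibles in $(\theta_\xi,\eta_\xi]$. Hence $\kappa\notin(\xi,\eta_\xi]$.

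Since $\kappa$ is Mahlo in $V$, it is therefore a stage. It is eligible, because the other stages are not measurable in $W$. If $\kappa$ was settled by (a), then it is not $\rho_\kappa$-strong in $W$, so $\rho<\rho_\kappa$. If it was settled by (b), then $\theta_\kappa$ is latent in $W$, so $\rho\le\theta_\kappa+2<\rho_\kappa$.
\end{proof}

\begin{result}\label{indestructible}
In $W$, let $\kappa$ be $\rho$-strong with $\rho\le\kappa^{+\flat}+2$. Let $\QQ$ add no subset of $\kappa$ and be $\kappa$-Prikry or ${<}\kappa$-strategically closed. Then $\QQ$ preserves the $\rho$-strength of $\kappa$.
\end{result}
\begin{proof}
Measures on $\kappa$ survive, so assume $\rho\ge\kappa+2$. By Lemma~\ref{strategic} we may assume that $\QQ$ is $\kappa$-Prikry. If the conclusion fails, then after restricting $\QQ$ we may assume it forces that $\kappa$ is not $\rho$-strong.

Take a stage $\xi$ above $\rho$ and the rank of $\QQ$. By \eqref{agree}, $\QQ$ has all these properties in $V[G_{\xi+1}]$. So over $V[G_\kappa]$, some $r\in\RR_{[\kappa,\xi+1)}$ forces them of a name $\dot\QQ$. By Lemma~\ref{below}, $\kappa$ is an eligible stage, so $\QQ_\kappa$ is a test. By Lemma~\ref{iteration}(2), $\RR_{[\kappa,\xi+1)}$ is a test as well. Hence
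\begin{equation}\label{composite}
(\RR_{[\kappa,\xi+1)}\res r)*\dot\QQ
\end{equation}
is a test in $V[G_\kappa]$ forcing that $\kappa$ is not $\rho$-strong. This gives $\rho_\kappa\le\rho$, contrary to Lemma~\ref{below}.
\end{proof}

\subsection{Keeping the strong cardinals}

As in \cite{Holland}, reflection of strong cardinals is used to make an embedding's target compute a long initial segment of the preparation correctly.

\begin{lemma}\label{local}
Every strong cardinal $\sigma$ is a stage, and $\PP_\sigma$ is the preparation as defined in $V_\sigma$.
\end{lemma}
\begin{proof}
We argue by induction on the stages $\kappa<\sigma$. The cardinal $\sigma$ is strong, and so $\Sigma_2$-correct, in both $V$ and $V[G_\kappa]$. Eligibility is $\Pi_2$, so $V_\sigma$ computes it correctly. Whether a given poset is a test, and whether it forces the statements we use, is decided correctly in any inaccessible rank containing the poset and the parameters. The existence of such a test is therefore $\Sigma_2$. So $V_\sigma[G_\kappa]$ correctly computes first $\rho_\kappa$, and then $\theta_\kappa$ and $\BB_\kappa$. Since $|\PP_\kappa|<\sigma$ and $\sigma$ is a regular limit of inaccessibles, $\eta_\kappa<\sigma$.
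\end{proof}

\begin{result}\label{strong}
Every eligible srs cardinal $\kappa$ of $V$ is strong in $W$.
\end{result}
\begin{proof}
Take strong cardinals $\kappa<\xi<\sigma$, with $\xi$ as large as desired. Let $\iota$ be the least inaccessible above $\eta_\xi$, and put $\lambda=\iota+1$. Then $\PP_{\xi+1}\in V_\iota$ and $\lambda<\xi'<\sigma$.

Let $j_0:V\to M_0$ be a $\sigma+1$-strong embedding with critical point $\kappa$ such that $\sigma$ is strong in $M_0$. By Lemma~\ref{local}, applied in both models, $j_0(\PP_\kappa)$ begins with $\PP_{\xi+1}$ and has no stage in $(\xi,\iota]$. The same holds of $j(\PP_\kappa)$, where $j:V\to M$ is the natural $\lambda$-strong embedding derived from $j_0$.

Apply Lemma~\ref{lift} with $\PP=\PP_\kappa$, $\RR=\RR_{[\kappa,\xi+1)}$, and $\TT$ the rest of $j(\PP_\kappa)$. Hypothesis (1) holds because $\RR$ is a test. Hypothesis (2) holds because $\PP_{\xi+1}\in V_\iota$ and $V_{\iota+1}\subseteq M$. Hypothesis (3) is Lemma~\ref{iteration}(2) in $M$. So $\kappa$ is $\lambda$-strong in $V[G_{\xi+1}]$, and by \eqref{agree} also in $W$.
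\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Over a model of (1), Results~\ref{indestructible} and~\ref{strong} give a model of (3). Statement (3) implies \UWISS{} and the ``if'' part of (2). The ``only if'' part then follows from Theorem~\ref{limit}(1). Finally, (2) implies \UWISS, so its consistency gives that of (1) by Theorem~\ref{holland}.
\end{proof}

\subsection{Removing the closure requirement}

Ben-Neria, Goldberg and Kaplan \cite[Theorem 5.2]{BGK} show that a poset adding no bounded subsets of a strongly compact $\kappa$ is equivalent to a $\kappa$-Prikry poset. We cannot assume that $\kappa$ stays strongly compact in $V[G_\kappa]$, so we prove a version that uses a generic embedding.

\begin{lemma}\label{compact}
Let $\kappa$ be a stage that is strongly compact in $V$. In $V[G_\kappa]$, every poset that adds no subset of $\kappa$ has a $\kappa$-presentation.
\end{lemma}
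\begin{proof}
Let $\BB$ be the Boolean completion, enumerated by a sequence $\vec b$ of length $\theta\ge\kappa$. Let $i:V\to N$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\theta)$. There is $s\in N$ with $i[\theta]\subseteq s\subseteq i(\theta)$ and $|s|^N<i(\kappa)$.

The iteration $i(\PP_\kappa)$ begins with $\PP_\kappa$, and its tail $\TT$ is $\kappa$-Prikry in $N[G_\kappa]$. By the chain condition, $N[G_\kappa]$ is closed under $\kappa$-sequences in $V[G_\kappa]$. So the order $\le^*$ of $\TT$ is ${<}\kappa$-closed in $V[G_\kappa]$ too. Whenever $H\subseteq\TT$ is generic over $V[G_\kappa]$, the map $i$ lifts to $i^+:V[G_\kappa]\to N[G_\kappa][H]$. Applying $i$ to names gives $\TT$-names in $N[G_\kappa]$ for the values of $i^+$, and all forcing statements below are over that model.

Call a nonzero $m\in i^+(\BB)$ \emph{decisive} if it decides $i^+(\vec b)(\alpha)$ for every $\alpha\in s$. Such an $m$ decides $i^+(b)$ for every $b\in\BB$. The decisive elements are dense, because $i^+(\BB)$ adds no subset of $s$.

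In $V[G_\kappa]$, let $R$ consist of the triples $(b,t,\dot m)$ where $b\in\BB$, $t\in\TT$, $\dot m\in N[G_\kappa]$ is a name of least rank for a decisive element, and $t\Vdash\dot m\le i^+(b)$. Necessarily $b\neq0$. Put $\pi(b,t,\dot m)=b$, and
\[(b',t',\dot m')\le^*(b,t,\dot m)\quad\text{iff}\quad b'\le b,\ \ t'\le^*t,\ \text{ and }\ \dot m'=\dot m.\]
By density, $\pi$ maps onto $\BB\setminus\{0\}$. Given $(b,t,\dot m)$ and $c\in\BB$, take $t'\le^*t$ deciding whether $\dot m\le i^+(c)$. Then one of $(b\wedge c,t',\dot m)$ and $(b\wedge\neg c,t',\dot m)$ is in $R$.

Finally, let $(b_\alpha,t_\alpha,\dot m)$, for $\alpha<\nu<\kappa$, be $\le^*$-decreasing. Let $t$ be a $\le^*$-lower bound of the $t_\alpha$, and put $b=\bigwedge_\alpha b_\alpha$. Since $\nu$ is below the critical point, $i^+(b)=\bigwedge_\alpha i^+(b_\alpha)$. So $t\Vdash\dot m\le i^+(b)$, and $(b,t,\dot m)$ is a lower bound in $R$.
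\end{proof}

\begin{proof}[Proof of Theorem~\ref{noclosure}]
Use the version of the preparation in which only strongly compact cardinals are eligible. We first check that every srs cardinal $\kappa$ is eligible. Take $\kappa<\mu<\sigma$ with $\mu$ strongly compact and $\sigma$ strong. Let $j:V\to M$ be $\sigma+1$-strong with critical point $\kappa$ and with $\sigma$ strong in $M$. Then $\mu$ is strongly compact in $V_\sigma$, and so in $M$. By elementarity $\kappa$ is a limit of strongly compact cardinals. A measurable limit of strongly compact cardinals is strongly compact \cite{Menas}. So by Result~\ref{strong}, $W$ has a proper class of strong cardinals.

Now repeat the proof of Result~\ref{indestructible} for an arbitrary $\QQ$ that adds no subset of $\kappa$. The poset \eqref{composite} adds no subset of $\kappa$ to $V[G_\kappa]$, forces $2^\kappa=\kappa^+$, and forces that $\kappa$ is not $\rho$-strong. By Lemma~\ref{below}, $\kappa$ is strongly compact in $V$. So by Lemma~\ref{compact} this poset is equivalent to a test, and again $\rho_\kappa\le\rho$, a contradiction.
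\end{proof}

\section{Side Results and Questions}

Cutting off the universe gives the conclusion of Apter and Sargsyan \cite{AS} with no closure requirement on the posets, from our stronger hypothesis.

\begin{corollary}\label{cut}
Relative to the hypothesis of Theorem~\ref{noclosure}, it is consistent that there is a strong cardinal and that every degree of strength of every $\kappa$ is preserved by all posets adding no subset of $\kappa$.
\end{corollary}
\begin{proof}
In the model of Theorem~\ref{noclosure}, let $\delta$ be the least cardinal that is $\rho$-strong for all $\rho$ below the next inaccessible, and call that inaccessible $\iota$. Then $\delta$ is strong in $V_\iota$. If $\kappa$ is $\rho$-strong in $V_\iota$, then $\kappa\le\delta$ and $\rho$ is below the next inaccessible above $\kappa$. Latent cardinals are inaccessible, so $\rho<\kappa^{+\flat}$. Thus $V_\iota$ is the desired model.
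\end{proof}

Theorem~\ref{limit} answers Holland's question with $\kappa^{+\sharp\sharp}$ computed before forcing, as he intended. If it is computed after forcing, the answer is positive.

\begin{result}
Relative to a proper class of srs cardinals, the following is consistent with a proper class of strong cardinals. If $\kappa$ is $\rho$-strong, then it remains so in every extension by a $\kappa$-appropriate poset in which $\rho<\kappa^{+\sharp\sharp}$.
\end{result}
\begin{proof}
Make every cardinal eligible. Redefine $\rho_\kappa$ as the least $\rho>\kappa$ such that some test forces both that $\kappa$ is not $\rho$-strong and that $\rho<\kappa^{+\sharp\sharp}$. In Definition~\ref{prep}, let $\theta_\kappa=\rho_\kappa$ and let $\BB_\kappa$ be the disjoint union of the tests of least rank that witness this. If $\rho_\kappa=\infty$, use $\theta_\kappa=\kappa+1$ and $\BB_\kappa=\Add(\kappa^+,1)$.

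The proof of Lemma~\ref{below} now shows that if $\kappa$ is $\rho$-strong in $W$ with $\rho\ge\kappa+2$, then $\kappa$ is a stage and $\rho<\rho_\kappa$. A counterexample $\QQ$ would make \eqref{composite} a test witnessing $\rho_\kappa\le\rho$. The proofs of Lemma~\ref{local} and Result~\ref{strong} are unchanged.
\end{proof}

\begin{questions}\hfill
\begin{enumerate}
\item What are the exact consistency strengths of the conclusions of Theorem~\ref{noclosure} and Corollary~\ref{cut}?
\item What is the consistency strength of a single $\kappa$ whose $\kappa+2$-strength is preserved by all ${\le}\kappa$-distributive posets?
\item Does Theorem~\ref{latent} have an analogue for degrees of supercompactness?
\end{enumerate}
\end{questions}

\begin{thebibliography}{99}
\bibitem{AH} A. W. Apter and J. D. Hamkins, \emph{Universal indestructibility}, Kobe J. Math. 16 (1999), 119--130.
\bibitem{AS} A. W. Apter and G. Sargsyan, \emph{An equiconsistency for universal indestructibility}, J. Symbolic Logic 75 (2010), 314--322.
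\bibitem{BGK} O. Ben-Neria, G. Goldberg and E. Kaplan, \emph{The $\Sigma_2$-Potentialist Principle}. Preprint version titled \emph{The potentialist principle}, March 2025.
\bibitem{Friedman} S. D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.
\bibitem{Gitik} M. Gitik, \emph{Prikry-type forcings}, in Handbook of Set Theory, Springer, 2010, 1351--1447.
\bibitem{GS} M. Gitik and S. Shelah, \emph{On certain indestructibility of strong cardinals and a question of Hajnal and Shelah}, Arch. Math. Logic 28 (1989), 35--42.
\bibitem{Super} J. D. Hamkins, \emph{Small forcing makes any cardinal superdestructible}, J. Symbolic Logic 63 (1998), 51--58.
\bibitem{Lottery} J. D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic 101 (2000), 103--146.
\bibitem{Gap} J. D. Hamkins, \emph{Gap forcing}, Israel J. Math. 125 (2001), 237--252.
\bibitem{Holland} J. Holland, \emph{Weak indestructibility and reflection}, J. Symbolic Logic (2024); arXiv:2204.05774.
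\bibitem{Kunen} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic 43 (1978), 65--76.
\bibitem{Laver} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.
\bibitem{Lucke} P. L\"ucke, \emph{$\Sigma^1_1$-definability at uncountable regular cardinals}, J. Symbolic Logic 77 (2012), 1011--1046.
\bibitem{Menas} T. K. Menas, \emph{On strong compactness and supercompactness}, Ann. Math. Logic 7 (1974/75), 327--359.
\end{thebibliography}

\end{document}
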